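\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{con}{Conjecture}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newcommand{\KG}{{\rm KG}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf A Sharp Degree Condition for the\\[2pt] Chromatic Number of Matching Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The matching graph $\KG(G,rK_2)$ records which $r$-matchings of a graph $G$ are
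edge-disjoint. Its chromatic number is at most $|E(G)|-\ex(G,rK_2)$. Alishahi and
Hajiabolhassan proved equality for large dense graphs and, under connectivity,
independence and parity assumptions, for graphs with $r-1$ vertices of degree at least
$4r-1$. We prove equality for every graph with $r-1$ vertices of degree at least $2r+4$.
For $r\geq200$ we lower this degree to $2r$, which is optimal, since equality fails for
a connected $(2r-1)$-regular graph. We also show that the upper bound is never off by
more than $3(r-1)$, and we determine the chromatic number of every permutation graph.
\end{abstract}

\section{Introduction}
The {\it general Kneser graph} of a hypergraph is the disjointness graph of its
hyperedges. When the hyperedges are the matchings of size $r$ in a graph $G$, it is
called the {\it matching graph} $\KG(G,rK_2)$. The choices $G=nK_2$, $C_n$ and $K_{m,n}$
give the Kneser graphs~\cite{Lo}, the Schrijver graphs~\cite{Sc} and the permutation
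graphs. Write $\ex(G,rK_2)$ for the largest size of a set of edges of $G$ containing no
$r$-matching. Fix such a set, and color each $r$-matching by one of its edges outside
the set. This proper coloring shows that $\chi(\KG(G,rK_2))\leq|E(G)|-\ex(G,rK_2)$. We
ask when
\begin{equation}\label{main}
\chi(\KG(G,rK_2))=|E(G)|-\ex(G,rK_2).
\end{equation}

Alishahi and Hajiabolhassan~\cite{AH} studied this question by means of the altermatic
number. List the vertices as $v_1,v_2,\ldots$ by nonincreasing degree. They
proved~(\ref{main}) when $G$ is connected, $\{v_1,\ldots,v_{r-1}\}$ is independent,
$\deg(v_{r-1})$ is even or exceeds $\deg(v_r)$, and either $\deg(v_{r-1})\geq4r-1$ or
the odd girth is at least $2r$. They also proved it for several families of large
graphs of linear minimum degree, and for $K_{m,n}$ with $m\geq n$ when $m$ is even or
large. They conjectured that~(\ref{main}) holds for all connected graphs.
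Iradmusa~\cite{Ir} refuted this with snarks, and Shaebani~\cite{Sh} constructed connected
graphs for which the two sides differ by any prescribed amount up to $r-2$.

We find the degree that forces~(\ref{main}). With no other assumption on $G$, the
condition $\deg(v_{r-1})\geq2r+4$ suffices for every $r$ (Theorem~\ref{allr}), and
$\deg(v_{r-1})\geq2r$ suffices for $r\geq200$ (Theorem~\ref{sharp}). For $r\geq10$ the
value $2r-1$ does not suffice, even for connected regular graphs
(Theorem~\ref{example}). Thus, for $r\geq200$, the exact minimum degree threshold is also
$2r$. These theorems contain the chromatic numbers obtained in~\cite{AH} from the
degree condition and for dense graphs. They do not contain the odd girth condition,
and they say nothing about the altermatic number. We further prove that the two sides
of~(\ref{main}) always differ by at most $3(r-1)$ (Theorem~\ref{universal}), and we
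settle the permutation graphs left open in~\cite{AH} (Corollary~\ref{perm}).

This paper is organized as follows. Section~\ref{notation} fixes the notation and
derives a lower bound for the chromatic number from the homology of links. It starts from
Sarkaria's use of deleted joins~\cite{Sa}; see also~\cite{MZ}. In Section~\ref{matching}
we estimate the homology of these links, refining a theorem of Holmsen and
Lee~\cite{HL}, and prove our results. At degree exactly $2r$ the homological bound may
fall short by one, and we recover the missing color by a counting argument.

\section{Notations and Terminologies}\label{notation}
Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. Throughout, $G=(V,E)$ and
$k=r-1\geq1$. We write $\ex_k(G)$ for $\ex(G,(k+1)K_2)$. A set $Y$ of edges is treated as
a spanning subgraph, with matching number $\nu(Y)$, degrees $\deg_Y$ and maximum degree
$\Delta(Y)$. The edges of $Y$ avoiding a vertex set $A$ form $Y-A$. The edges of the host
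graph at a vertex $v$ form $E_v$, and those inside a set $O$ form $E[O]$.

A {\it $k$-cover} of $Y$ is a partition $(T,O_1,\ldots,O_p)$ of $V$ such that every $|O_i|$
is odd, $|T|+\sum_i(|O_i|-1)/2\leq k$, and every edge of $Y$ meets $T$ or lies inside
some $O_i$. The set $T$ may be empty. We use the Tutte--Berge formula in the following
form.

\begin{alphthm}[see \cite{LP}]\label{TB}
We have $\nu(Y)\leq k$ if and only if $Y$ has a $k$-cover.
\end{alphthm}

\subsection{Homology and Leray Numbers}
Homology has coefficients in $\mathbb F_2$ and is graded by cardinality. Let $\cX$ be a
simplicial complex, or a complex with a subcomplex removed. Its chains of degree $i$
are the sums of its $i$-element members. The boundary of a member is the sum of the
members obtained by deleting one element. Thus, for a complex, $H_i(\cX)$ is the reduced
homology in dimension $i-1$. Put
$$h(\cX)=\max\{i:\ H_i(\cX)\neq0\},$$
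with $h(\cX)=-\infty$ if $\cX$ is acyclic or has no members. Then $h(\{\emptyset\})=0$, and
$h$ is additive under the join $*$. If $\cX$ is closed under adding and deleting some
fixed element, then it is acyclic. The {\it link} $\lk F$ of a face $F$ consists of
the sets $X$ disjoint from $F$ for which $F\cup X$ is a face. The {\it Leray number}
$\ell(\cX)$ of a complex is the least $d\geq0$ such that $h\leq d$ for all its induced
subcomplexes. A simplex has Leray number $0$.

\begin{alphthm}[Kalai and Meshulam \cite{KM}]\label{KMthm}
Any two complexes on a common ground set satisfy
$\ell(\cX\cup\cY)\leq\ell(\cX)+\ell(\cY)+1$.
\end{alphthm}

\subsection{Deleted Joins}
We regard a pair $(R,B)$ of subsets of $E$ as a subset of $E\times[2]$. For a family
$\Gamma$ of pairs, let $\Gamma^\circ$ consist of its pairs with $R\cap B=\emptyset$. For
$F\subseteq E$, let
$$\Gamma_F=\{(R,B):\ R,B\subseteq E\setminus F,\ (R\cup F,B\cup F)\in\Gamma\}.$$

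\begin{lem}\label{deleted}
If $\Gamma$ is a complex of pairs, then
$h(\Gamma^\circ)\leq\max_{F\subseteq E}(|F|+h(\Gamma_F))$.
\end{lem}
\begin{proof}
Let $\Gamma^W$ consist of the pairs of $\Gamma$ with $R\cap B\cap W=\emptyset$. For
$e\notin W$, the family $\Gamma^W\setminus\Gamma^{W\cup\{e\}}$ is a copy of
$(\Gamma_{\{e\}})^W$ with degrees raised by two. The long exact sequence gives
$$h(\Gamma^{W\cup\{e\}})\leq\max\{h(\Gamma^W),\ h((\Gamma_{\{e\}})^W)+1\}.$$
Induction on $|W|$, for all $\Gamma$ at once, yields
$h(\Gamma^W)\leq\max_{F\subseteq W}(|F|+h(\Gamma_F))$. Take $W=E$.
\end{proof}

The {\it non-matching complex} of $G$ is $\cK=\cK_k(G)=\{Y\subseteq E:\nu(Y)\leq k\}$, and
its {\it deleted join} is $\Sigma=(\cK*\cK)^\circ$. Suppose that $\KG(G,rK_2)$ is properly
colored with colors from $[t]$, where $t\leq|E|-2$. Let $\Sigma_i$ consist of the
disjoint pairs in which neither coordinate contains an $r$-matching of color at most $i$.
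Then $\Sigma_0$ is the boundary of a cross-polytope, and $\Sigma_t=\Sigma$. Let $\tau$ exchange
the two coordinates, and call a chain {\it symmetric} if $\tau$ fixes it.

We construct symmetric cycles $z_i$ of degree $|E|-i$ in $\Sigma_i$. Let $z_0$ be the
fundamental cycle of $\Sigma_0$. The coordinates of a disjoint pair cannot both contain
a matching of color $i$. Hence we can write
\begin{equation}\label{chains}
z_{i-1}=w_i+\tau w_i,\qquad\text{and put}\qquad z_i=\partial w_i=\partial\tau w_i,
\end{equation}
where $w_i$ is a chain of $\Sigma_{i-1}$ whose second coordinates contain no matching of
color $i$. The two expressions for $z_i$ show that it is a symmetric cycle of
$\Sigma_i$. The next lemma is a standard form of the Borsuk--Ulam argument.

\begin{lem}\label{BU}
If $h(\Sigma)\leq|E|-t$, then $z_t$ is not a boundary in $\Sigma$.
\end{lem}
\begin{proof}
Let $H^s_i$ denote the homology of the symmetric chains of positive degree. This is the
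homology of the quotient by $\tau$ in dimension $i-1$. We use the exact transfer sequence
$H^s_{i+1}\to H^s_i\to H_i$ for $i\geq2$, whose first map sends $[w+\tau w]$ to
$[\partial w]$; see~\cite[Section 2.B]{Ha}. For the sphere $\Sigma_0$, this map is an
isomorphism $\mathbb F_2\to\mathbb F_2$ whenever $i<|E|$. So $z_t$ is nonzero in
$H^s_{|E|-t}(\Sigma_0)$, and hence in $H^s_{|E|-t}(\Sigma)$. By the hypothesis and descending
induction, $H^s_i(\Sigma)=0$ for $i>|E|-t$. Therefore
$H^s_{|E|-t}(\Sigma)\to H_{|E|-t}(\Sigma)$ is injective.
\end{proof}

Call a face $F$ of $\cK_k(G)$ {\it bad} if $|F|+2h(\lk F)>\ex_k(G)$.

\begin{lem}\label{criterion}
Let $\theta=\max_{F\in\cK}(|F|+2h(\lk F))$. Then $h(\Sigma)\leq\theta$ and
$\chi(\KG(G,rK_2))\geq|E|-\theta$. In particular, {\rm(\ref{main})} holds if $\cK$ has no
bad face.
\end{lem}
\begin{proof}
Since $(\cK*\cK)_F=\lk F*\lk F$, Lemma~\ref{deleted} gives $h(\Sigma)\leq\theta$. We may
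assume $E\neq\emptyset$, so a largest face shows that $\theta\geq1$. Given a proper coloring with
$t=|E|-\theta-1$ colors, Lemma~\ref{BU} would give $H_{\theta+1}(\Sigma)\neq0$, which is
impossible.
\end{proof}

\section{Matching Graphs}\label{matching}
In Subsection~\ref{links} we bound $h(\lk F)$ for a weighted version of the
non-matching complex. Subsections~\ref{largedeg} and~\ref{threshold} treat the degree
condition, and Subsection~\ref{permsec} treats bipartite graphs.

\subsection{Links in Non-Matching Complexes}\label{links}
Let $H$ be a graph with an independent set $Q$. Give each edge $e$ the weight
$\omega(e)=|e\setminus Q|\in\{1,2\}$. Let $\rho(Y)$ be the largest weight of a matching in
$Y$, and put
$$\cL_j(H,Q)=\{Y\subseteq E(H):\ \rho(Y)\leq j\}.$$
Thus $\cK_k(H)=\cL_{2k}(H,\emptyset)$. If $H$ is bipartite and $Q$ is one of its sides,
then $\cK_k(H)=\cL_k(H,Q)$.

A {\it pricing} of $Y$ consists of nonnegative integer prices $y(v)$ on the vertices,
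together with disjoint odd sets $O_i$ avoiding $Q$. It must {\it cover} every edge
$uv\in Y$, meaning that $y(u)+y(v)\geq\omega(uv)$ or that $uv$ lies inside some $O_i$. Its
{\it cost} is $\sum_v y(v)+\sum_i(|O_i|-1)$. Clearly $\rho(Y)$ is at most the cost. Also,
the degree in $Y$ of a vertex of price $0$ is at most the cost.

A $k$-cover with $Q\subseteq T\cup O_1$ {\it induces} a pricing. It has price $2$ on
$T\setminus Q$, price $1$ on $(T\cap Q)\cup(O_1\setminus Q)$, price $0$ elsewhere, and odd
sets $O_2,\ldots,O_p$. Its cost is
\begin{equation}\label{cost}
2|T|+|O_1|-|Q|+\sum_{i\geq2}(|O_i|-1)\leq2k+1-|Q|.
\end{equation}

\begin{lem}\label{minmax}
Every $Y\subseteq E(H)$ has a pricing of cost $\rho(Y)$.
\end{lem}
\begin{proof}
Add isolated vertices to $Q$ so that $|Q|+\rho(Y)=2k'+1$ for some $k'<|Q|$. Add to $Y$
all pairs in $Q$. A matching of size $k'+1$ would cover more than $\rho(Y)$ vertices
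outside $Q$, so the enlarged graph has a $k'$-cover. The nonempty clique $Q\setminus T$
lies in a single odd set of this cover. Now apply~(\ref{cost}).
\end{proof}

Extending work of Linusson, Shareshian and Welker~\cite{LSW}, Holmsen and Lee~\cite{HL}
proved that links in $\cK_k(G)$ have $h\leq3k$, and $h\leq2k$ for bipartite $G$, with
strict inequality for nonempty faces. We need a weighted bound that improves as the face
grows. The proof adapts the linear programming method of Aharoni, Holzman and
Jiang~\cite{AHJ}, which goes back to Wegner~\cite{We}. We add Edmonds' odd set
constraints~\cite{Ed} and raise the weights on the face.

\begin{lem}\label{LP}
Let $F\in\cL_j(H,Q)$ and $\rho=\rho(F)$. Then
$$h(\lk F)\leq2j-\frac{\rho}{j+1-\rho}.$$
If $Q=\emptyset$ and $j=2k$, then $h(\lk F)\leq3k$, with strict inequality for
$F\neq\emptyset$.
\end{lem}
\begin{proof}
Deleting an edge $e$ from a complex $\cX$ gives
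$h(\cX)\leq\max\{h(\cX-e),h(\lk\{e\})+1\}$. So the case $F=\emptyset$ follows from the other
cases by induction on $|E(H)|$. Assume that $F\neq\emptyset$. In this proof $E=E(H)$,
$E^{(2)}$ is the set of edges of weight two, and $\eps>0$ is small. Constants in $O(\eps)$
depend only on $H$ and $j$.

{\it The polytope.} Consider the vectors $x\in\mathbb R^E$ with $x\geq0$ and
$$x(E_v)\leq1\ \ (v\in V(H)),\qquad
x(E[O])\leq\frac{|O|-1}{2}\Big(1+\frac{\eps}{|O|}\Big)\ \
(O\cap Q=\emptyset,\ |O|\geq3\text{ odd}).$$
Put $\kappa(O)=|O|-2x(E[O])$. The constraint for $O$ says that $\kappa(O)\geq\gamma(|O|)$,
where $\gamma(i)=1-\eps+\eps/i$. This inequality also holds for singletons. The function
$\kappa(O)$ is the sum of $\sum_{v\in O}(1-x(E_v))$ and the $x$-weight of the edges leaving
$O$. Hence
$$\kappa(O)+\kappa(O')\geq\max\{\kappa(O\cap O')+\kappa(O\cup O'),\
\kappa(O\setminus O')+\kappa(O'\setminus O)\}.$$
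Suppose that $O$ and $O'$ meet and neither contains the other. Then their constraints cannot
both be tight. If $|O\cap O'|$ is odd, this follows from the first term, because $\gamma$ is
strictly convex. Otherwise it follows from the second, because $\gamma$ is strictly
decreasing. So at every point the tight odd sets form a laminar family.

Increase the right-hand sides of the vertex and odd set constraints by tiny generic
amounts. The resulting polytope $P$ is simple, and by compactness its tight odd sets are
still laminar. Let $P_Y$ be the face of $P$ consisting of the points supported in $Y$.
It contains the incidence vectors of the matchings in $Y$. Summing the constraints
according to a pricing from Lemma~\ref{minmax}, we obtain
\begin{equation}\label{value}
\rho(Y)\leq\max_{x\in P_Y}\omega\cdot x\leq(1+\eps)\rho(Y).
\end{equation}
At a vertex $x$ of $P$, the size of $\supp x$ equals the number of tight vertex and odd
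set constraints. At most $2x(E)$ vertex constraints are tight. A maximal tight odd set
$O$ contains at most $(|O|-1)/2\leq x(E[O])$ tight odd sets, itself included. The
maximal ones are disjoint. Since $x_e\leq1+\eps$ for all $e$, it follows that
\begin{equation}\label{support}
|\supp x\setminus F|\leq2x(E)+x(E^{(2)})-x(F)+O(\eps).
\end{equation}

{\it The filtration.} Let $\omega_F$ agree with $\omega$ on $F$ and vanish elsewhere. Choose
$\tilde\omega$ with $\omega\leq\tilde\omega\leq(1+\eps)\omega$ that takes distinct values at
the vertices of $P$. For $\lambda\geq0$, put $f_\lambda(x)=(\tilde\omega+\lambda\omega_F)\cdot x$.
Choose $n\in(j+1-\eps,j+1)$ so that no $f_\lambda$ takes the value $n$ at two vertices of
$P$. Define
$$\cX_\lambda=\{X\subseteq E\setminus F:\ f_\lambda<n\text{ on }P_{F\cup X}\}.$$
These complexes decrease as $\lambda$ grows, and $\cX_0=\lk F$ by~(\ref{value}). A matching
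of weight $\rho$ in $F$ shows that $\cX_\lambda$ has no members when
$\lambda=(j+1-\rho)/\rho$.

Consider a value $\lambda\leq(j+1-\rho)/\rho$ at which faces disappear. Let $x$ be the vertex with
$f_\lambda(x)=n$, and put $\sigma=\supp x\setminus F$. The disappearing faces are the sets
$X\supseteq\sigma$ for which $x$ is the unique maximizer of $f_\lambda$ on $P_{F\cup X}$.
This means that $f_\lambda$ decreases along every edge of $P_{F\cup X}$ leaving $x$. As $P$
is simple, each element of $X\setminus\sigma$ adds exactly one such edge, which does not
depend on the rest of $X$. Hence the disappearing faces form an interval
$\{X:\sigma\subseteq X\subseteq\sigma'\}$. An interval has no homology outside degree
$|\sigma|$. By the long exact sequences, $h(\lk F)$ is at most the largest $|\sigma|$ that
occurs.

Since $\sigma\in\lk F$, we have $\omega\cdot x\leq j+O(\eps)$. From $f_\lambda(x)=n$ we then
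get $\lambda\,\omega_F\cdot x\geq1-O(\eps)$, and so
$$\omega_F\cdot x\geq\frac{\rho}{j+1-\rho}-O(\eps).$$
Comparing coefficients, the right side of~(\ref{support}) is at most
$2\omega\cdot x-\omega_F\cdot x+O(\eps)$. When $Q=\emptyset$, it equals
$\frac32\omega\cdot x-\frac12\omega_F\cdot x+O(\eps)$. Both assertions follow as
$\eps\to0$.
\end{proof}

An induced subcomplex of $\lk F$ is a link of the same kind for a subgraph of $H$. So
links in $\cL_j(H,Q)$ have Leray number at most $2j$, and links in $\cK_k(G)$ have Leray
number at most $3k$.

\begin{thm}\label{universal}
For every graph $G$ and every $r\geq2$,
$$\chi(\KG(G,rK_2))\geq|E(G)|-\ex(G,rK_2)-3(r-1).$$
If $G$ is bipartite, then $3(r-1)$ can be replaced by $2(r-1)$.
\end{thm}
\begin{proof}
Nonzero homology in degree $i$ requires a face of size $i$. Hence
$|F|+h(\lk F)\leq\ex_k(G)$ for every face $F$. Apply Lemmas~\ref{criterion} and~\ref{LP}.
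\end{proof}

For $G=nK_2$ with $n\geq2r$, the two sides of~(\ref{main}) differ by $r-1$~\cite{Lo}. So the
error term has the correct order.

\begin{lem}\label{dense}
Let $j\geq1$, and let $F\in\cL_j(H,Q)$ satisfy $\Delta(F)\leq j$. Then
$|F|+2h(\lk F)\leq j(j+2)$, unless $j=1$, $F=\emptyset$ and $h(\lk F)=2$.
\end{lem}
\begin{proof}
Write $h=h(\lk F)$ and $\rho=\rho(F)$, and take a pricing of $F$ of cost $\rho$. A vertex of
positive price meets at most $j$ edges of $F$. An odd set with $3\leq|O|\leq j+1$ contains
fewer than $j(|O|-1)$ edges. Hence $|F|\leq j\rho$. If $\rho\leq j-2$, use $h\leq2j$. If
$\rho=j$, use the bound $h\leq j$ from Lemma~\ref{LP}. Let $\rho=j-1$, so that
$2h\leq3j+1$. The assertion follows unless $j$ is odd and $|F|=j(j-1)$. For $j=1$ this
leaves only the stated exception, so assume $j\geq3$.

Equality in $|F|\leq j\rho$ means that the pricing puts price $1$ on a set $A$ of $j-1$
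vertices, each of degree $j$ in $F$. Every edge of $F$ has exactly one end in $A$, and so has
weight one. Consider any pricing of $F$ of cost at most $j$. If some $v\in A$ has price $0$,
then the whole cost is spent on price $1$ at the neighbors of $v$ in $F$. These must
be all the nonisolated vertices of $F$ in $Q$, or all those outside $Q$. Such pricings
therefore contribute at most two simplices to $\lk F$.

Every other pricing has price $1$ on $A$ and at most one further unit, on some vertex $w$.
An edge that needs this unit contains $w$. So these pricings contribute the join of a
simplex with a union of simplices, no three of which share a vertex. By the nerve theorem,
this complex has Leray number at most $2$. Theorem~\ref{KMthm} now gives
$h\leq4\leq3j/2$, as required.
\end{proof}

\subsection{Graphs with $r-1$ Vertices of Large Degree}\label{largedeg}
A vertex $v$ is {\it forced} for a face $F$ of $\cK_k(G)$ if $\nu(Y-v)\leq k-1$ for every
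face $Y\supseteq F$. A face with no forced vertex is {\it reduced}. If $F$ is reduced,
then for each vertex $v$ some face $Y\supseteq F$ has $\nu(Y-v)=k$. By Theorem~\ref{TB},
$F$ then has a $k$-cover with $v\notin T$.

\begin{lem}\label{reduce}
If $F$ is a bad face of $\cK_k(G)$, then there is a set $A\subseteq V$ with $|A|<k$ such
that $F-A$ is a reduced bad face of $\cK_{k-|A|}(G-A)$.
\end{lem}
\begin{proof}
Let $v$ be forced. Then $\lk F$ is the join of the simplex on $E_v\setminus F$ with the link of
$F-v$ in $\cK_{k-1}(G-v)$. As $\lk F$ is not acyclic, $E_v\subseteq F$ and the two links
coincide. Since $\ex_k(G)\geq|E_v|+\ex_{k-1}(G-v)$, the face $F-v$ is bad. Repeat this step. The
process stops before $k$ reaches $0$, because $\cK_0=\{\emptyset\}$ has no bad face.
\end{proof}

Call $Q\subseteq V$ {\it special} if $\ex_k(G)=|E[Q]|+3$ and $Q$ splits into two sets of size
$k$ that are completely joined to each other and span at least $40$ edges each.

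\begin{lem}\label{structure}
Let $c\geq2$, and let $G$ have $k$ vertices of degree at least $2k+c$. Assume that
$c\geq6$, or that $k=1$ and $c\geq4$, or that $k\geq190$. If $F$ is a reduced bad face of
$\cK_k(G)$, then $c=2$, $F=E[Q]$ for a special set $Q$, and $h(\lk F)=2$.
\end{lem}
\begin{proof}
Write $h=h(\lk F)$ and $\ex=\ex_k(G)$. Let $S$ be a set of $k$ vertices of degree at least
$2k+c$. The edges meeting $S$ form a face, so
\begin{equation}\label{stars}
\ex\geq k(2k+c)-\binom k2=\frac32k^2+\Big(c+\frac12\Big)k.
\end{equation}
Two vertices are {\it separated} if they lie in different odd sets of some $k$-cover of
$F$. A {\it core} is a set containing no separated pair. (The use of these sets is in the
spirit of the closure method of Bondy and Chv\'atal~\cite{BC}.)

\medskip\noindent{\it Case 1: some core has more than $k$ vertices.}
Let $Q$ be a maximal such core. Every $k$-cover of $F$ has a unique odd set $O_1$ with
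$Q\subseteq T\cup O_1$. Hence $j=2k+1-|Q|$ satisfies $0\leq j\leq k$. An edge of $E[Q]$ can be
added to any face containing $F$. As $\lk F$ is not acyclic, $E[Q]\subseteq F$.

Let $H$ be $G$ with the edges of $E[Q]$ removed, and put $F'=F\setminus E[Q]$. A matching
of size $k+1$ covers at least $j+1$ vertices outside $Q$. Together with~(\ref{cost}), this
shows that $\lk F$ is the link of $F'$ in $\cL_j(H,Q)$. Moreover, every vertex has price
$0$ in the pricing induced by some $k$-cover of $F$. For a vertex of $Q$ this holds because
$F$ is reduced. For any other vertex it holds because that vertex is separated from a
vertex of $Q$. Hence $\Delta(F')\leq j$. If $j=0$, then $h=0$ and $F$ is not bad.

Suppose that $j\geq2$. By Lemma~\ref{dense}, we reach a contradiction once we show
$$\ex\geq|E[Q]|+j(j+2).$$
The right side is at most $g(j)=\binom{2k+1-j}{2}+j(j+2)$. We have
$g(k)=\frac32k^2+\frac52k\leq\ex$ and $g(j)-g(k)=\frac12(k-j)(k-3j-3)$. So we may assume
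$k>3j+3$. If $|S\cap Q|\geq j$, add to $E[Q]$ all edges at $j$ vertices of $S\cap Q$. Each
of these vertices has at least $j+2$ neighbors outside $Q$. Otherwise, add all edges at
$q=\lfloor j/2\rfloor$ vertices of $S\setminus Q$. There are at least
$q(2k+2-q)\geq\frac j3(3j+6)$ such edges. In both cases the added edges have
$\rho\leq j$, so we obtain a face of the required size.

Thus $j=1$ and $|Q|=2k$. A vertex of $S\cap Q$ has at least $c+1$ neighbors outside $Q$,
and its edges together with $E[Q]$ form a face. If $w\in S\setminus Q$ and $u\in Q$, then
$E[Q\setminus\{u\}]\cup E_w$ is a face with at least
$|E[Q]|-\deg_{E[Q]}(u)+2k+c$ edges. In either case $\ex\geq|E[Q]|+c+1$. Since $F$ is bad,
Lemma~\ref{dense} gives $c=2$, $F=E[Q]$, $h=2$ and $\ex=|E[Q]|+3$. In particular
$k\geq190$. If $S\not\subseteq Q$, the second construction shows that $Q$ is a clique. If
$S\subseteq Q$, the first shows that each vertex of $S$ is adjacent to all the other vertices
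of $Q$. Then $Q\setminus S$ spans $\ex-3-\binom k2-k^2\geq3k-3$ edges, by~(\ref{stars}).
In both cases $Q$ is special.

\medskip\noindent{\it Case 2: every core has at most $k$ vertices.}
The degrees in $F$ of two separated vertices add up to at most $2k$. So at most $k$
vertices have degree greater than $k$ in $F$. We first show that
\begin{equation}\label{size}
|F|\leq\frac32k^2+\frac k2 .
\end{equation}
If $\Delta(F)\leq k$, then Vizing's theorem gives $|F|\leq k(k+1)$, which suffices. Otherwise,
take a $k$-cover of $F$ in which a vertex of maximum degree lies in an odd set $O$. Put
$$s=k-|T|-\frac{|O|-1}2,\qquad\beta=|T|+2s=2k+1-|T\cup O|,\qquad d(u)=\deg_F(u)-k.$$
Then $k<\Delta(F)\leq2k-\beta$. Hence $2s+1\leq k$ and $d(u)\leq k-\beta$ for all $u$. The other
odd sets contain at most $s(2s+1)\leq sk$ edges. Therefore
\begin{equation}\label{count}
|F|\leq sk+\sum_{u\in T}\deg_F(u)+\frac12\sum_{u\in O}\deg_F(u)
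\leq k^2+\frac k2+\frac{\beta(k-\beta)}2+\frac12\sum_{u\in T\cup O}d(u).
\end{equation}
At most $k$ terms of the last sum are positive, so the sum is at most $k(k-\beta)$. Thus
$|F|\leq\frac32k^2+\frac k2-\frac{\beta^2}2$, which proves~(\ref{size}).

By Lemma~\ref{LP} and~(\ref{size}), we have $|F|+2h\leq\frac32k^2+\frac{13}2k-2$, whether or
not $F$ is empty. If $c\geq6$, or if $k=1$ and $c\geq4$, this is at most $\ex$
by~(\ref{stars}), a contradiction.

So $k\geq190$. Since $F$ is bad, (\ref{stars}), (\ref{size}) and $h\leq3k$ give
$$h>k\qquad\text{and}\qquad|F|>\frac32k^2+\frac k2-4k.$$
In particular $|F|>k(k+1)$, so $\Delta(F)>k$ and~(\ref{count}) applies. We obtain
$\beta^2<8k$, whence $\beta<k/4$, and also $\sum_{u\in T\cup O}d(u)>k(k-\beta)-8k$. Define
$$A=\{u:\deg_F(u)>3k/2\},\qquad Q=\{u:\deg_F(u)\geq k/2\}.$$
Vertices outside $T\cup O$ have degree at most $\beta$, so $Q\subseteq T\cup O$. Put
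$b=|(T\cup O)\setminus Q|$. Then
$$\sum_{u\in T\cup O}d(u)\leq|A|(k-\beta)+(k-|A|)\frac k2-b\frac k2
\leq k(k-\beta)-\frac k4(k-|A|+b).$$
Hence $k-|A|+b\leq31$.

Now consider any $k$-cover $(T',O'_1,\ldots)$ of $F$. If $|T'\cup O_i'|\leq3k/2+1$ for all
$i$, then $A\subseteq T'$. If $|T'\cup O'_i|>3k/2+1$ for some $i$, then every vertex outside
$T'\cup O'_i$ has degree less than $k/2$, and so $Q\subseteq T'\cup O_i'$. Consequently,
$\lk F$ is the union of the two complexes
$$\{X:\ \nu((F\cup X)-A)\leq k-|A|\}\quad\text{and}\quad
\{X:\ \rho((F\cup X)\setminus E[Q])\leq2k+1-|Q|\}$$
on $E\setminus F$, where $\rho$ refers to $Q$. Each of them, if it has members, is the join of a simplex
with a link covered by Lemma~\ref{LP}. Since $2k+1-|Q|=\beta+b$, Theorem~\ref{KMthm} gives
$$h\leq3(k-|A|)+2(\beta+b)+1\leq94+\frac k2\leq k,$$
a contradiction.
\end{proof}

Suppose that $G$ has $k$ vertices of degree at least $2k+c$, and let $k'=k-|A|$. Then $G-A$ has
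$k'$ vertices of degree at least $2k'+c+|A|$. Lemmas~\ref{criterion}, \ref{reduce}
and~\ref{structure} therefore prove the following theorem.

\begin{thm}\label{allr}
Let $r\geq2$. If $G$ has $r-1$ vertices of degree at least $2r+4$, then
$\chi(\KG(G,rK_2))=|E(G)|-\ex(G,rK_2)$. For $r=2$, one vertex of degree at least $6$ suffices.
\end{thm}

\subsection{The Sharp Threshold}\label{threshold}
To reach degree $2r$ we must deal with the special sets. This takes two combinatorial
lemmas.

\begin{lem}\label{subcubic}
If $D$ is a bipartite graph with $n$ edges and maximum degree at most $3$, then
$\chi(\KG(D,2K_2))\geq n-3$.
\end{lem}
\begin{proof}
Take a smallest counterexample, colored with $n-4\geq0$ colors. If all members of a color
class share an edge, or the class is empty, then deleting one edge gives a smaller
counterexample. So each class consists of the three pairs in a $3$-matching, which we call
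a {\it triple}. Every edge is disjoint from at least $n-5$ others, and hence lies in at least
$\lceil(n-5)/2\rceil$ of the $n-4$ triples. For $n\geq8$ this is impossible, because
$n\lceil(n-5)/2\rceil>3(n-4)$.

If $n=4$, then $D$ has no $2$-matching and is a star with four edges, which is excluded. An edge outside a
triple is disjoint from some edge of that triple. This rules out $n=5$. For $n=6$ it forces
the two triples to be disjoint, and then it gives an uncolored pair. If $n=7$, at least five
edges lie in exactly one triple. Both ends of each such edge have degree $3$. But each side
of $D$ has at most two vertices of degree $3$, so there are at most four such edges.
\end{proof}

\begin{lem}\label{layers}
Let $D$ be a bipartite graph of maximum degree at most $3$, and let $E'\supseteq E(D)$ be a
set of size $t+4$. Let $\cN$ consist of the $2$-matchings of $D$ and the singletons of
$E'\setminus E(D)$. Suppose that $\varphi_1,\ldots,\varphi_{40}:\cN\to[t]$ satisfy
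$\varphi_p(\alpha)\neq\varphi_q(\alpha')$ whenever $p\neq q$ and
$\alpha\cap\alpha'=\emptyset$. Then some $\varphi_p$ is not onto.
\end{lem}
\begin{proof}
Suppose that all the maps are onto. Call a color {\it centered} if some element, its center,
belongs to every set that receives this color under any of the maps. A color given to a
singleton is centered. Indeed, every other map gives that color to this singleton alone, and
hence so does the first map. Let $t'$ be the number of noncentered colors. Choose one center for
each centered color, and let $U\subseteq E'$ be a set of $n=t'+4$ elements avoiding these centers.
Then $U\subseteq E(D)$, and the $2$-matchings in $U$ receive only noncentered colors.

Fix a noncentered color $i$. Call $p$ {\it exceptional} for $i$ if $\varphi_p$ gives color $i$
to two disjoint pairs $\alpha,\alpha'$. If no index is exceptional, the pairs of color $i$
form an intersecting family with no common element, so there are just three of them. Suppose that
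$p$ is exceptional. Every other map uses $i$ only on the four pairs meeting both $\alpha$ and
$\alpha'$. Distinct exceptional indices give distinct partitions of $\alpha\cup\alpha'$ into
two pairs, so there are at most three such indices. Also, all pairs in $\varphi_p^{-1}(i)$ meet a
fixed pair, so at most $2n$ of them lie in $U$.

Hence each noncentered color is used at most $160+2n$ times in total on pairs in $U$. As $U$
contains at least $n(n-5)/2$ matchings of size two, we get $20n(n-5)\leq n(160+2n)$. Thus
$n\leq14$ and $t'\leq10$. At most $30$ indices are exceptional for some noncentered color. For any other
index $p$, the map $\varphi_p$ properly colors $\KG(U,2K_2)$ with $n-4$ colors. This
contradicts Lemma~\ref{subcubic}.
\end{proof}

\begin{thm}\label{sharp}
Let $r\geq200$. If $G$ has $r-1$ vertices of degree at least $2r$, then
$$\chi(\KG(G,rK_2))=|E(G)|-\ex(G,rK_2).$$
\end{thm}
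\begin{proof}
Write $\ex=\ex_k(G)$. Apply Lemma~\ref{reduce} to a bad face, and then Lemma~\ref{structure}
with $c=2+|A|$. The latter applies because $c\geq6$ or $k-|A|\geq190$. It shows that
$A=\emptyset$. Thus every bad face is $E[Q]$ for a special set $Q$, and
Lemma~\ref{criterion} gives $h(\Sigma)\leq\ex+1$.

Suppose that $\KG(G,rK_2)$ has a proper coloring with $t=|E|-\ex-1$ colors. By
Lemma~\ref{BU}, the cycle $z_t$ from~(\ref{chains}) is nonzero in $H_{\ex+1}(\Sigma)$. We
show that it is zero.

\medskip\noindent{\it Step 1: splitting a special set.}
Fix a special set $Q$, and put $E'=E\setminus E[Q]$, so that $|E'|=t+4$. Let $D$ be the bipartite
graph of edges with exactly one end in $Q$. The union of $E[Q]$ and any star of $D$ is a face, so
$\Delta(D)\leq3$. Define $\cN$ as in Lemma~\ref{layers}. The subsets of $E'$ containing no
member of $\cN$ are the stars of $D$. They form a complex $\cS$.

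Label the two halves of $Q$ as $\{u_i\}$ and $\{u'_i\}$, with $i\in\mathbb Z_k$. For
$p\in[40]$, let $Y_p$ consist of the edges $u_iu'_{i+d}$ with $4p\leq d\leq4p+3$, together with one
edge inside each half. We choose these last edges so that the $Y_p$ are pairwise disjoint. In $Y_p$, a
nonempty subset $X$ of one half has at least $\min\{k,|X|+3\}$ neighbors in the other half.
By Hall's theorem, a perfect matching between the halves survives the deletion of equally
many vertices, at most two, from each half. Using the edges inside the halves when needed,
we see that $Y_p$ has a perfect matching of $Q$, and of $Q$ minus any two vertices.

Hence every $\alpha\in\cN$ extends to an $r$-matching in $Y_p\cup\alpha$. Fix such an extension,
and let $\varphi_p(\alpha)$ be its color. These maps satisfy the hypothesis of
Lemma~\ref{layers}, so some $\varphi_p$ is not onto. For this $p$, put $R_Q=Y_p$ and
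$B_Q=E[Q]\setminus Y_p$, and fix $q\neq p$. Note that $Y_q\subseteq B_Q$. Consequently,
\begin{equation}\label{rich}
\text{if $Y\supseteq R_Q$ or $Y\supseteq B_Q$, then $Y\in\cK$ if and only if $Y\cap E'\in\cS$.}
\end{equation}

\noindent{\it Step 2: locating the top homology.}
For each special set $Q$, let $\cP_Q$ consist of the pairs $(R,B)\in\cK*\cK$ with
$R\supseteq R_Q$ and $B\supseteq B_Q$. These families are closed upwards in $\cK*\cK$, and they are
pairwise disjoint. Indeed, in a face containing $R_Q$ all vertices outside $Q$ have degree
at most $3$, whereas every vertex of $Q'$ has degree at least $4$ in $R_{Q'}$. Let $\Gamma$ be the
complex obtained from $\cK*\cK$ by removing all the $\cP_Q$.

Let $F\in\cK$. If $F$ contains $E[Q]$ for a special set $Q$, then $\Gamma_F$ has no members.
Otherwise $F$ is not bad, and each $(\cP_Q)_F$ is acyclic. To see the latter, take
$e\in E[Q]\setminus F$. By~(\ref{rich}), $e$ can be freely added to or deleted from the second
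coordinate if $e\in R_Q$, and from the first coordinate if $e\in B_Q$. So $\Gamma_F$ has the same
homology as $\lk F*\lk F$. In all cases $|F|+h(\Gamma_F)\leq\ex$, and Lemma~\ref{deleted}
gives $H_{\ex+1}(\Gamma^\circ)=0$. Therefore the natural map
\begin{equation}\label{inject}
H_{\ex+1}(\Sigma)\longrightarrow\bigoplus_QH_{\ex+1}(\cP_Q^\circ)
\end{equation}
is injective. By~(\ref{rich}), $\cP_Q^\circ$ is a copy of $(\cS*\cS)^\circ$ with degrees raised
by $|E[Q]|$.

\medskip\noindent{\it Step 3: using the missing color.}
Fix $Q$, with $p$ and $q$ as in Step 1. Define a chain map $\pi$ on $\Sigma_0$ by sending $(R,B)$ to
$(R\cap E',B\cap E')$ if $R\supseteq R_Q$ and $B\supseteq B_Q$, and to zero otherwise. The
$Q$-component of the image of $z_t$ in~(\ref{inject}) is the class of $\pi z_t$ in
$(\cS*\cS)^\circ$.

Let $\cX_{i,i'}$ be the complex of disjoint pairs $(R,B)$ of subsets of $E'$ such that
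$\varphi_p(\alpha)>i$ for all $\alpha\in\cN$ contained in $R$, and $\varphi_q(\alpha)>i'$ for all
$\alpha\in\cN$ contained in $B$. Then
$$\cX_{i-1,i-1}=\cX_{i-1,i}\cup\cX_{i,i-1},\qquad\cX_{i,i}=\cX_{i-1,i}\cap\cX_{i,i-1},
\qquad\cX_{t,t}=(\cS*\cS)^\circ.$$
The chains $\pi w_i$ and $\pi\tau w_i$ lie in $\cX_{i-1,i}$ and $\cX_{i,i-1}$, respectively.
By~(\ref{chains}), the Mayer--Vietoris connecting map sends the class of $\pi z_{i-1}$ in
$\cX_{i-1,i-1}$ to the class of $\pi z_i$ in $\cX_{i,i}$. Now take a color $i$ missed by
$\varphi_p$. Then $\cX_{i-1,i}=\cX_{i,i}$, so $\pi z_i=\partial\pi w_i$ is a boundary in
$\cX_{i,i}$. All later classes vanish as well, including that of $\pi z_t$.

This holds for every special set $Q$. By~(\ref{inject}), $z_t$ is a boundary in $\Sigma$, a
contradiction.
\end{proof}

The next theorem shows that the degree in Theorem~\ref{sharp} cannot be lowered.

\begin{thm}\label{example}
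For every $r\geq10$ there is a connected $(2r-1)$-regular graph $G$ with
$\chi(\KG(G,rK_2))<|E(G)|-\ex(G,rK_2)$.
\end{thm}
\begin{proof}
Take two disjoint copies of $K_{2k}$. Join them by $k$ vertex-disjoint $4$-cycles, each
alternating between the copies. The resulting graph $G$ is connected and $(2k+1)$-regular.

We claim that $\ex_k(G)\leq\binom{2k}2+2$. Consider a $k$-cover of a face, and put $i=|T|$.
Suppose first that $i=0$. If all odd sets have at most $2k-1$ vertices, then they contain at most
$k(2k-1)=\binom{2k}2$ edges. Otherwise one odd set has $2k+1$ vertices and the others are singletons.
The large set has $b$ vertices in one of the copies, where $1\leq b\leq k$. It misses at least
$b(2k-1-b)\geq2k-2$ edges, and so spans at most $\binom{2k}2+2$ edges.

If $i\geq1$, then $T$ spans at least $i(i-2)/4$ edges. So the face has size at most
$$f(i)=i(2k+1)-\frac{i(i-2)}4+(k-i)(2k-2i+1).$$
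This function is convex. We have $f(1)=\binom{2k}2+\frac94$ and
$f(k)=\binom{2k}2+2k-\frac{k(k-2)}4$. Both are less than $\binom{2k}2+3$ when $k\geq9$, which
proves the claim.

Let $U$ consist of the edges of one copy of $K_{2k}$, the edges of one of the $4$-cycles,
and an edge $e$ of another $4$-cycle. Let $M_1$ and $M_2$ be the perfect matchings of the chosen
$4$-cycle. An $r$-matching in $U$ uses at least two edges outside the clique. So it contains
two of the three edges of $M_i\cup\{e\}$ for some $i\in[2]$, and we give it the color $i$.
Color every other $r$-matching by one of its edges outside $U$. This coloring is proper and
uses at most $|E|-|U|+2=|E|-\binom{2k}2-3$ colors.
\end{proof}

\subsection{Permutation Graphs}\label{permsec}
For bipartite graphs a smaller degree suffices.

\begin{thm}\label{bip}
Let $r\geq2$, and let $G$ be bipartite. If one side of $G$ contains $r-1$ vertices of degree
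at least $r+2$, then $\chi(\KG(G,rK_2))=|E(G)|-\ex(G,rK_2)$.
\end{thm}
\begin{proof}
Let $F$ be a reduced face of $\cK_k(G)$. For each vertex $v$, some face $Y\supseteq F$ has
$\nu(Y-v)=k$. By K\H{o}nig's theorem $Y$ has a vertex cover of size $k$, and this cover must
avoid $v$. Hence $\Delta(F)\leq k$. Lemma~\ref{dense} gives
\begin{equation}\label{bipbound}
|F|+2h(\lk F)\leq\max\{k(k+2),4\}\leq k(k+3).
\end{equation}
The hypothesis gives $\ex_k(G)\geq k(k+3)$, so no reduced face is bad. The hypothesis
passes from $(G,k)$ to $(G-A,k-|A|)$. Lemmas~\ref{reduce} and~\ref{criterion} finish the proof.
\end{proof}

The {\it permutation graph} $S_r(m,n)$ has as vertices the injections from $r$-subsets of
$[m]$ into $[n]$. Two of them are adjacent when they agree at no point. It is isomorphic to
$\KG(K_{m,n},rK_2)$. The following formula was proved in~\cite{AH} for $m$ even or
sufficiently large.

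\begin{cor}\label{perm}
For all $m\geq n\geq r\geq1$, we have $\chi(S_r(m,n))=m(n-r+1)$.
\end{cor}
\begin{proof}
By K\H{o}nig's theorem $\ex(K_{m,n},rK_2)=m(r-1)$, so we must prove~(\ref{main}). For $r=1$
the matching graph is complete. For $n=r$, the graph $K_{m,n}$ has $m$ edge-disjoint
$r$-matchings. For $r\geq2$ and $m\geq r+2$, Theorem~\ref{bip} applies. There remains the case
$m=n=k+2$. If $k=1$, use Lemma~\ref{subcubic}.

Let $k\geq2$, and suppose that there is a bad face. Take $A$ from Lemma~\ref{reduce}, and put
$k'=k-|A|$. If $A=\emptyset$, then~(\ref{bipbound}) gives a contradiction, because
$\ex_k(G)=k(k+2)$. Otherwise some side loses at most $|A|-1$ vertices. The other side of $G-A$
then has at least $k'$ vertices of degree at least $k'+3$, and~(\ref{bipbound}) again gives a
contradiction.
\end{proof}

Two gaps remain. For $10\leq r<200$, our results only place the optimal degree between $2r$
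and $2r+4$, and for $r<10$ they give only the upper bound. Also, we do not know the best
constant in Theorem~\ref{universal}. We propose the following answers.

\begin{con}
Theorem~\ref{sharp} holds for every $r\geq2$.
\end{con}

\begin{con}
Every graph $G$ satisfies $\chi(\KG(G,rK_2))\geq|E(G)|-\ex(G,rK_2)-(r-1)$ for all $r\geq2$.
\end{con}

\begin{thebibliography}{99}
\bibitem{AHJ} R.~Aharoni, R.~Holzman and Z.~Jiang, Rainbow fractional matchings,
{\it Combinatorica} 39 (2019), 1191--1202.
\bibitem{AH} M.~Alishahi and H.~Hajiabolhassan, On the chromatic number of matching graphs,
arXiv:1507.08456. Published as: On the chromatic number of matching Kneser graphs,
{\it Combin. Probab. Comput.} 29 (2020), 1--21.
\bibitem{BC} J.~A.~Bondy and V.~Chv\'atal, A method in graph theory, {\it Discrete Math.} 15
(1976), 111--135.
\bibitem{Ed} J.~Edmonds, Maximum matching and a polyhedron with $0,1$-vertices,
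{\it J. Res. Nat. Bur. Standards Sect. B} 69 (1965), 125--130.
\bibitem{Ha} A.~Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{HL} A.~F.~Holmsen and S.~Lee, Leray numbers of complexes of graphs with bounded
matching number, {\it J. Combin. Theory Ser. A} 189 (2022); arXiv:2003.11270.
\bibitem{Ir} M.~N.~Iradmusa, Counterexamples to a conjecture on matching Kneser graphs,
{\it Trans. Comb.} 12 (2023), 172--173.
\bibitem{KM} G.~Kalai and R.~Meshulam, Intersections of Leray complexes and regularity of
monomial ideals, {\it J. Combin. Theory Ser. A} 113 (2006), 1586--1592.
\bibitem{LSW} S.~Linusson, J.~Shareshian and V.~Welker, Complexes of graphs with bounded
matching size, {\it J. Algebraic Combin.} 27 (2008), 331--349.
\bibitem{Lo} L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy,
{\it J. Combin. Theory Ser. A} 25 (1978), 319--324.
\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, {\it Matching Theory}, North-Holland, 1986.
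\bibitem{MZ} J.~Matou\v{s}ek and G.~M.~Ziegler, Topological lower bounds for the chromatic
number: a hierarchy, {\it Jahresber. Deutsch. Math.-Verein.} 106 (2004), 71--90.
\bibitem{Sa} K.~S.~Sarkaria, A generalized Kneser conjecture, {\it J. Combin. Theory Ser. B}
49 (1990), 236--240.
\bibitem{Sc} A.~Schrijver, Vertex-critical subgraphs of Kneser graphs,
{\it Nieuw Arch. Wisk.} (3) 26 (1978), 454--461.
\bibitem{Sh} S.~Shaebani, The matching Kneser graph conjecture for high chromatic numbers,
arXiv:2302.08708.
\bibitem{We} G.~Wegner, $d$-collapsing and nerves of families of convex sets,
{\it Arch. Math.} 26 (1975), 317--321.
\end{thebibliography}
\end{document}
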